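\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}

\title{How many graphs of bounded degree can share a spectrum?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cospectral family, regular graph, equitable partition, cograph, Laplacian spectrum}
\subjclass[2020]{05C50, 05C30}

\begin{document}

\begin{abstract}
The largest known cospectral families of regular graphs of fixed degree are exponential in the number of vertices. We show that such families can be superexponential. For every $k\geq 3$, there are $(\log n)^{(k/2-1-o(1))n}$ non-isomorphic $k$-regular graphs on $n$ vertices with a common spectrum. They can be taken $k$-connected and with girth exceeding any given constant. The proof permutes small pieces that have different spectra but the same equitable quotient.

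The same exchange shows that almost every cograph has exponentially many mates that are cospectral with it for the adjacency, Laplacian, signless Laplacian and Seidel matrices at once. This answers a question of Manna, Mandal and Tura.
\end{abstract}

\maketitle

\section{Introduction}

Two graphs are \emph{cospectral} if their adjacency matrices have the same eigenvalues. A basic measure of the information lost in the spectrum is the number of non-isomorphic graphs on $n$ vertices that can be cospectral with each other. This number is very large if the degree may grow. For instance, Latin squares give $\exp(cn\log n)$ cospectral strongly regular graphs, whose degree has order $\sqrt n$; see \cite{BH}.

Less is known for bounded degree. Let $N_k(n)$ be the largest size of a family of connected $k$-regular graphs on $n$ vertices that are pairwise cospectral and non-isomorphic. The problem of estimating this quantity goes back at least to Brooks, Gornet and Gustafson \cite{BGG}, who considered it alongside the corresponding problem for Riemann surfaces. Using Sunada's method, they found families of size $n^{c\log n}$. In 2000, Seress \cite{Seress} constructed $2^{n/6}$ cospectral $8$-regular graphs. Other constructions of cospectral regular graphs are known \cite{GM,HN}, but to our knowledge none has given more than exponential growth for a fixed degree.

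Exponential growth is what one obtains from the classical method of Schwenk \cite{Schwenk73}. That method replaces a small pendant subgraph by a cospectral one, and there is room for at most a linear number of such replacements. It has remained open whether $N_k(n)$ is itself bounded by $C^n$.

We show in Theorem~\ref{thm:main} that it is not, for any $k\geq3$. The change to Schwenk's method is that we exchange pieces with each other, so that the pieces need not be cospectral. In Theorem~\ref{thm:cographs}, we use the same operation to settle a recent question on the Laplacian spectrum of a typical cograph.

\subsection{Cospectral families can be superexponential}

All graphs are finite and simple, and logarithms are natural.

\begin{theorem}\label{thm:main}
Fix integers $k\geq3$ and $g\geq3$. There exists $c>0$ such that, for all sufficiently large $n$ with $kn$ even, there are at least
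\begin{equation}\label{eq:main}
\Bigl(\frac{c\log n}{\log\log n}\Bigr)^{(k/2-1)n}
\end{equation}
pairwise non-isomorphic cospectral graphs on $n$ vertices that are $k$-regular, $k$-connected and of girth at least $g$. In particular, $N_k(n)^{1/n}\to\infty$ along these $n$.
\end{theorem}

Since the graphs are regular, they also share their Laplacian spectrum, their Ihara zeta function and their number of spanning trees.

The construction replaces most vertices of a fixed $k$-regular graph by pieces. Each piece consists of $k$ complete trees whose leaves are joined by matchings, and only the roots have neighbors outside the piece. The matchings affect the spectrum, but only through eigenvectors that vanish outside the piece. The spectrum of the whole graph therefore depends on which pieces are used, and not on where they are placed. There are about $s^{(k/2-1)s}$ pieces on $s$ vertices. When $s$ is a small multiple of $\log n/\log\log n$, this is much smaller than the number of places, and almost all of the information in the graph lies in the placement.

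The resulting graphs have \emph{bandwidth} $O(\log n/\log\log n)$. That is, their vertices can be numbered so that adjacent vertices have numbers differing by at most this amount. Among graphs of this bandwidth, \eqref{eq:main} is optimal up to the value of $c$:

\begin{proposition}\label{prop:bandwidth}
Fix $k\geq3$. There exists $C>0$ such that, for $3\leq w\leq\sqrt n$, the number of non-isomorphic connected $k$-regular graphs on $n$ vertices with bandwidth at most $w$ is at most $(Cw)^{(k/2-1)n}$.
\end{proposition}

Thus a single spectrum accounts for all graphs in that class, up to a factor $e^{O(n)}$.

\subsection{Does the Laplacian spectrum determine a typical cograph?}

A \emph{cograph} is a graph that can be built from single vertices by disjoint unions and joins. Wang and Huang \cite{WH} proved that almost all cographs have a cospectral mate for the adjacency matrix, even if the complements must be cospectral too. Manna, Mandal and Tura \cite[Open Problem 14.7]{MMT} asked whether almost all cographs have a mate for the Laplacian matrix.

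We answer this for a notion that covers all of the usual matrices together. Write $A_G$ for the adjacency matrix, $D_G$ for the diagonal matrix of degrees, $e$ for the all-ones vector and $J=ee^T$.

\begin{definition}\label{def:fully}
Graphs $G$ and $H$ are \emph{fully cospectral} if there is an orthogonal matrix $Q$ such that
\[
Q^TA_GQ=A_H,\qquad Q^TD_GQ=D_H,\qquad Qe=e.
\]
\end{definition}

This is an equivalence relation on isomorphism classes of graphs. It is a form of the degree similarity studied by Godsil and Sun \cite{GS}.

\begin{example}\label{ex:matrices}
Fully cospectral graphs are cospectral for every noncommutative polynomial in $A_G$, $D_G$ and $J$. This includes the Laplacian $D_G-A_G$, the signless Laplacian $D_G+A_G$ and the Seidel matrix $J-I-2A_G$. A connected cograph has diameter at most two, so its distance matrix is $2(J-I)-A_G$ and the row sums of that matrix form the diagonal of $2(n-1)I-D_G$. For connected cographs, the distance matrix, the distance Laplacian and the distance signless Laplacian are therefore included as well.
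\end{example}

\begin{theorem}\label{thm:cographs}
There exists $c>0$ such that the following holds for all sufficiently large $n$. All but a fraction $e^{-cn}$ of the unlabelled cographs on $n$ vertices belong to a family of at least $e^{cn}$ pairwise non-isomorphic, fully cospectral cographs.

In particular, almost every cograph has a Laplacian-cospectral mate.
\end{theorem}

There are only exponentially many cographs, so both bounds are best possible up to the value of $c$. The analogous statement for trees is false: McKay \cite{McKay} showed that the spectra of all polynomials in $A_G$ and $D_G$ determine a tree.

\subsection{Limitations and open questions}

We do not determine the order of $\log N_k(n)$. Combining Theorem~\ref{thm:main} with the total number of $k$-regular graphs \cite{Bollobas} gives
\[
\bigl(k/2-1-o(1)\bigr)\,n\log\log n\;\leq\;\log N_k(n)\;\leq\;\bigl(k/2-1+o(1)\bigr)\,n\log n .
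\]
A substantial improvement of the lower bound would require changes on a larger scale. Indeed, suppose that the members of a family of $k$-regular graphs differ only inside the parts of a fixed partition, and that the parts have size at most $s$. Then the family has at most $s^{kn}$ members.

\begin{question}
Is $\log N_k(n)=O(n\log\log n)$ for fixed $k$?
\end{question}

Our graphs are not expanders, since a piece can be cut off by deleting $k$ edges. We do not know whether a cospectral family with a fixed spectral gap can be superexponential. Finally, \cite[Open Problem 14.7]{MMT} also asks which cographs are determined by their various spectra. We show that such cographs are exponentially rare, but do not characterize them.

\subsection{Outline}

Section~\ref{sec:exchange} describes the exchange operation. Theorem~\ref{thm:main} and Proposition~\ref{prop:bandwidth} are proved in Section~\ref{sec:regular}, and Theorem~\ref{thm:cographs} is proved in Section~\ref{sec:cographs}.

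\section{Pieces with the same quotient can be exchanged}\label{sec:exchange}

Fix a finite set $P$, a partition of $P$ into \emph{cells} $P_1,\ldots,P_p$, and a $p\times p$ matrix $B$. A \emph{piece} is a graph on $P$ in which every vertex of $P_a$ has exactly $B_{ab}$ neighbors in $P_b$, for all $a$ and $b$. In other words, the partition is equitable with quotient $B$.

\begin{definition}\label{def:frame}
A \emph{frame} is a graph $F$ with disjoint sets $U_1,\ldots,U_r\subseteq V(F)$, each identified with $P$, such that:
\begin{enumerate}
\item no edge of $F$ has both ends in the same $U_i$;
\item two vertices in the same cell of the same $U_i$ have the same neighbors in $F$;
\item the degree in $F$ of a vertex in the $a$th cell of $U_i$ depends only on $a$.
\end{enumerate}
Given pieces $X_1,\ldots,X_r$, we write $F[X_1,\ldots,X_r]$ for the graph obtained from $F$ by placing $X_i$ on $U_i$ for every $i$.
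\end{definition}

The next lemma uses the standard splitting of a space along an equitable partition, as in \cite{Schwenk74,GM}. We claim no novelty for this step.

\begin{lemma}\label{lem:exchange}
For every permutation $\pi$ of $\{1,\ldots,r\}$, the graphs
\[
G=F[X_1,\ldots,X_r]\qquad\text{and}\qquad H=F[X_{\pi(1)},\ldots,X_{\pi(r)}]
\]
are fully cospectral.
\end{lemma}

\begin{proof}
Let $W\subseteq\mathbb{R}^{V(F)}$ consist of the vectors that are constant on each cell of each $U_i$. Let $W_i$ consist of the vectors that are supported on $U_i$ and sum to zero on each of its cells. Then
\[
\mathbb{R}^{V(F)}=W\oplus W_1\oplus\cdots\oplus W_r
\]
is an orthogonal decomposition.

Property (2) shows that $A_F$ annihilates every $W_i$. Since $A_F$ is symmetric, it preserves $W$. The adjacency matrix of a piece placed on $U_i$ preserves $W$, and its action there depends only on $B$. By symmetry it also preserves $W_i$, and it annihilates $W_j$ for $j\neq i$. Consequently, $A_G$ and $A_H$ preserve all of the summands and agree on $W$. On $W_i$, they act as the adjacency matrices of $X_i$ and $X_{\pi(i)}$, respectively.

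Let $Q$ be the identity on $W$, and let it map $W_i$ to $W_{\pi(i)}$ through the identifications of $U_i$ and $U_{\pi(i)}$ with $P$. Then $Q$ is orthogonal and $A_GQ=QA_H$. We have $Qe=e$ because $e\in W$.

Finally, $D_G=D_H$. By property (3), this matrix acts on the $a$th cell of $U_i$ by a scalar that depends only on $a$. It therefore commutes with $Q$.
\end{proof}

\section{Large families of regular graphs --- Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:bandwidth}}\label{sec:regular}

Throughout this section, $k$ and $g$ are fixed and $q=k-1\geq2$. Implicit constants may depend on $k$ and $g$.

\subsection{Trees with matched leaves}

For $h\geq1$, take disjoint rooted trees $T^1,\ldots,T^k$ in which every non-leaf has $q$ children and every leaf has depth $h$. Each tree has $\ell=q^h$ leaves. Let $P$ be the union of their vertex sets, and let the cells be the levels of the individual trees. The number of vertices is $s=k(q\ell-1)/(q-1)$, so that
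\begin{equation}\label{eq:size}
s\leq 2k\ell\qquad\text{and}\qquad \binom{k}{2}\ell\geq\Bigl(\frac k2-1\Bigr)s.
\end{equation}

A \emph{piece of depth $h$} is obtained by adding a perfect matching between the leaves of $T^i$ and the leaves of $T^j$ for every $i<j$. Such a graph is connected. Its roots have degree $k-1$, and all other vertices have degree $k$. The partition into cells is equitable, and the quotient does not depend on the matchings. These graphs are thus pieces in the sense of Section~\ref{sec:exchange}.

We first check that there are many pieces without short cycles. For this, we recall the usual homology covering construction.

\begin{lemma}\label{lem:cover}
Every graph $Z$ has a covering graph of girth at least $g$ whose number of sheets is a power of $q$. The covering graph need not be connected.
\end{lemma}

\begin{proof}
Orient the edges of $Z$. Take the vertex set $V(Z)\times(\mathbb{Z}/q\mathbb{Z})^{E(Z)}$. For every edge $f$ from $u$ to $v$ and every $x$, join $(u,x)$ to $(v,x+\delta_f)$, where $\delta_f$ is the basis vector of $f$.

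A cycle in this covering graph projects to a closed non-backtracking walk in $Z$ that crosses every edge a net number of times divisible by $q$. The walk contains a cycle of $Z$. It is not itself a cycle, since a cycle crosses each of its edges once. Its length therefore exceeds the girth of $Z$. Repeating the construction at most $g$ times proves the lemma.
\end{proof}

\begin{lemma}\label{lem:pieces}
There exists a constant $K$ such that, for all sufficiently large $h$, there is a set $\cX$ of pieces of depth $h$ with the following properties:
\begin{enumerate}
\item every member of $\cX$ has girth at least $g$;
\item the members of $\cX$ have a common connected spanning subgraph;
\item $(k/2-1)\,s\,(\log\ell-K)\leq\log|\cX|\leq \tfrac12k^2\ell\log\ell$.
\end{enumerate}
Here pieces are counted as labelled graphs on $P$.
\end{lemma}

\begin{proof}
Fix a piece $Z$ of depth $g$, and let $\widetilde Z$ be a covering graph from Lemma~\ref{lem:cover}, with $q^b$ sheets. Call an edge of $\widetilde Z$ a tree edge or a matching edge according to its image in $Z$. Suppose that $h>g+b$, and put $t=q^{h-g-b}$.

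We build $t$-sheeted covers of $\widetilde Z$ on the vertex set $V(\widetilde Z)\times\{1,\ldots,t\}$. A tree edge $uv$ is lifted to the edges $(u,a)(v,a)$. For every matching edge $f=uv$, with a fixed orientation, choose a permutation $\sigma_f$ of $\{1,\ldots,t\}$ with $\sigma_f(1)=1$. Lift $f$ to the edges $(u,a)(v,\sigma_f(a))$.

The resulting graph covers $Z$ with $q^{h-g}$ sheets. Above the $i$th tree of $Z$ lie $q^{h-g}$ disjoint copies of that tree, and these do not depend on the permutations. Identify them, in a fixed way, with the subtrees of $T^i$ rooted at depth $h-g$. Now add the top $h-g$ levels of edges of every $T^i$. This gives a piece of depth $h$. Let $\cX$ be the set of pieces obtained as the permutations vary.

A cycle that avoids the added edges lies in a cover of $\widetilde Z$, so it has length at least $g$. A cycle that uses an added edge must also use a matching edge, because the $T^i$ are disjoint trees. It then visits both depth $h-g$ and depth $h$, so again has length at least $g$. This proves (1).

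The trees $T^i$ and the edges $(u,1)(v,1)$ belong to every member of $\cX$. These include an edge between $T^i$ and $T^j$ for all $i<j$, which proves (2).

The graph $\widetilde Z$ has $\binom k2\ell/t$ matching edges, and different choices of permutations give different pieces. Since $(t-1)!\geq t^te^{-2t}$,
\[
\log|\cX|=\binom k2\frac{\ell}{t}\log\bigl((t-1)!\bigr)\geq\binom k2\ell\,(\log t-2).
\]
Here $\log t=\log\ell-(g+b)\log q$, so the lower bound in (3) follows from \eqref{eq:size} with $K=(g+b)\log q+2$. The upper bound holds because there are only $(\ell!)^{\binom k2}$ pieces of depth $h$.
\end{proof}

The next observation will give $k$-connectivity.

\begin{lemma}\label{lem:fan}
For every vertex $x$ of a piece of depth $h$, there are paths from $x$ to the $k$ roots that pairwise meet only in $x$. One of the paths is trivial if $x$ is a root.
\end{lemma}

\begin{proof}
Suppose that $x\in T^i$. The path to the root of $T^i$ goes up from $x$. If $x$ is a leaf, then the path for $j\neq i$ follows the matching edge to $T^j$ and goes up that tree. Otherwise, assign a different child of $x$ to each of the $k-1$ indices $j\neq i$. The path for $j$ descends through this child to a leaf, crosses to $T^j$, and goes up to the root.
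\end{proof}

\subsection{Assembling the pieces}\label{sec:assembly}

Let $n$ be large with $kn$ even. Choose $h$ so that $\ell=q^h$ is the largest power of $q$ not exceeding $\log n/(k^2\log\log n)$. Then the set $\cX$ from Lemma~\ref{lem:pieces} satisfies $|\cX|\leq\sqrt n$, and
\begin{equation}\label{eq:ell}
\frac{\log n}{k^3\log\log n}\leq\ell\leq\frac{\log n}{k^2\log\log n}.
\end{equation}
Put $r=\lfloor n/s\rfloor$ and $m=n-r(s-1)$, so that $0\leq m-r<s$. The degree sum of a piece is $k(s-1)$, which is therefore even. It follows that $km$ is even.

Let $\Gamma$ be the following graph on $\mathbb{Z}/m\mathbb{Z}$. Two vertices are adjacent if their cyclic distance is at most $\lfloor k/2\rfloor$, and antipodal vertices are also adjacent when $k$ is odd. Harary \cite{Harary} proved that this $k$-regular graph is $k$-connected whenever $m>k$ and $km$ is even. Since $m\geq(k+1)s$ for large $n$, we can choose an independent set $R$ of $m-r$ vertices in $\Gamma$.

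Replace each of the $r$ vertices outside $R$ by a copy of $P$, and attach its $k$ edges in $\Gamma$ to the $k$ roots, one edge to each root. The result is a graph $F$ on $m-r+rs=n$ vertices. It is a frame: the roots form cells of size one and have degree one in $F$, while the other vertices in the copies of $P$ are isolated in $F$.

\begin{lemma}\label{lem:properties}
For all $X_1,\ldots,X_r\in\cX$, the graph $G=F[X_1,\ldots,X_r]$ is $k$-regular, $k$-connected, of girth at least $g$, and of bandwidth $O(s)$.
\end{lemma}

\begin{proof}
Regularity is clear. A cycle inside a piece has length at least $g$ by Lemma~\ref{lem:pieces}. Any other cycle uses an edge of $F$. Since $R$ is independent, the cycle then enters some piece at one root and leaves at a different root. This takes at least $2h+1\geq g$ edges.

We next consider connectivity. Each vertex of $\Gamma$ corresponds to a \emph{part} of $G$, which is either a piece or a single vertex. Let $x$ and $y$ lie in the parts of distinct vertices $u$ and $v$. By Menger's theorem, $\Gamma$ contains $k$ internally disjoint paths from $u$ to $v$. These use all $k$ edges at $u$ and all $k$ edges at $v$. Route each path through the intermediate parts, which are connected, and complete the paths at their ends using Lemma~\ref{lem:fan}. This gives $k$ internally disjoint paths from $x$ to $y$.

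Hence, after fewer than $k$ vertices are deleted, any two remaining vertices in different parts are still connected. Two remaining vertices in the same part are both connected to a remaining vertex in another part. Thus $G$ is $k$-connected.

For the bandwidth, order the vertices of $\Gamma$ by their distance to the nearest multiple of $m/2$. This distance changes by at most $k/2$ along an edge, and only $O(1)$ vertices have it in any given unit interval. So $\Gamma$ has bandwidth $O(1)$. Listing the parts of $G$ in this order gives bandwidth $O(s)$.
\end{proof}

\subsection{Counting non-isomorphic graphs}

Dividing a count of labelled graphs by $n!$ would lose too much. We use a common spanning tree instead.

\begin{lemma}\label{lem:isomorphism}
Consider a family of $k$-regular graphs on the same set of $n$ vertices that all contain a fixed spanning tree. Then at most $nk^{n-1}$ members of the family are isomorphic to any given graph.
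\end{lemma}

\begin{proof}
Let $\Lambda$ be the common spanning tree, and let $G$ be a member of the family. An isomorphism from another member $H$ to $G$ is a bijection that embeds $\Lambda$ in $G$, and this bijection determines $H$. To embed $\Lambda$, there are $n$ choices for the image of a root. There are then at most $k$ choices for each further vertex, once its parent has been placed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the $|\cX|^r$ labelled graphs $F[X_1,\ldots,X_r]$ with $X_i\in\cX$. They have the required degree, connectivity and girth by Lemma~\ref{lem:properties}. By Lemma~\ref{lem:exchange}, the spectrum of such a graph depends only on how often each member of $\cX$ is used. The number of spectra is therefore at most
\[
(r+1)^{|\cX|}\leq(n+1)^{\sqrt n}=e^{o(n)}.
\]
Some spectrum is thus shared by at least $|\cX|^re^{-o(n)}$ of these graphs.

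The graph $\Gamma$ is connected, and the members of $\cX$ have a common connected spanning subgraph. All of our graphs therefore contain a common spanning tree. Lemma~\ref{lem:isomorphism} now gives at least $|\cX|^re^{-O(n)}$ pairwise non-isomorphic cospectral graphs. Since $rs>n-s$, Lemma~\ref{lem:pieces} yields
\[
r\log|\cX|\geq\Bigl(\frac k2-1\Bigr)(n-s)(\log\ell-K)=\Bigl(\frac k2-1\Bigr)n\log\ell-O(n).
\]
Substituting \eqref{eq:ell} gives \eqref{eq:main}.
\end{proof}

By \eqref{eq:size} and \eqref{eq:ell}, these graphs have bandwidth $O(\log n/\log\log n)$, as stated in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:bandwidth}]
There are at most $(k+1)^n(2w)^{kn/2}$ labelled $k$-regular graphs on $\{1,\ldots,n\}$ in which adjacent vertices differ by at most $2w$. Indeed, it suffices to specify the number of larger neighbors of each vertex and then the length of each edge.

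Now take a connected $k$-regular graph, numbered so that its bandwidth is at most $w$. We may assume that $w$ is an integer. Divide $\{1,\ldots,n\}$ into consecutive blocks of size $w$ and at most one smaller block. Permuting vertices within blocks leaves every edge with length at most $2w$. The number of these permutations is at least
\[
(w!)^{\lfloor n/w\rfloor}\geq(w/e)^{n-w}=w^ne^{-O(n)}.
\]
The graph has at most $nk^{n-1}$ automorphisms, by counting embeddings of a spanning tree as in Lemma~\ref{lem:isomorphism}. Each isomorphism class thus accounts for at least $w^ne^{-O(n)}$ of the labelled graphs counted above. The number of classes is at most $w^{(k/2-1)n}e^{O(n)}$, as required.
\end{proof}

\section{Typical cographs have many mates --- Proof of Theorem~\ref{thm:cographs}}\label{sec:cographs}

We use the cotree representation from \cite{CLS}. A \emph{hierarchy} is an unlabelled rooted tree in which every internal node has at least two children, and its \emph{size} is its number of leaves. Label the internal nodes by ``union'' and ``join'' so that the labels alternate along every path from the root. This defines a cograph on the leaves, in which two leaves are adjacent if their lowest common ancestor is a join node. For $n\geq2$, unlabelled cographs on $n$ vertices correspond bijectively to hierarchies of size $n$ together with a choice of label for the root.

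A \emph{limb} of a hierarchy consists of a node and all of its descendants. Every vertex outside a limb is adjacent either to all or to none of the leaves of that limb.

Let $a_n$ be the number of hierarchies of size $n$. It is known \cite{RT} that
\begin{equation}\label{eq:asymptotic}
a_n\sim\gamma\, n^{-3/2}\rho^{-n}
\end{equation}
for constants $\gamma>0$ and $\rho\approx0.2808$. As in \cite{Schwenk73,WH}, we find two interchangeable limbs and then show that avoiding one of them is exponentially unlikely.

\subsection{Two interchangeable limbs}

Let $X$ be the disjoint union of three $4$-cycles, and let $Y$ be the disjoint union of four triangles. Both are $2$-regular cographs on $12$ vertices. Writing $\vee$ for the join and $\sqcup$ for disjoint union, put
\[
M=(X\vee\overline{K_2})\sqcup(Y\vee K_2),\qquad M'=(Y\vee\overline{K_2})\sqcup(X\vee K_2).
\]
Each of these cographs has one component with $36$ edges and one with $37$ edges. The former has clique number $3$ in $M$ and clique number $4$ in $M'$. Hence $M$ and $M'$ are not isomorphic, and their hierarchies $S$ and $S'$ are distinct. Both have size $28$.

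\begin{lemma}\label{lem:limb}
Suppose that the hierarchy of a cograph $G$ has a limb isomorphic to $S'$. Replacing this limb by $S$, while keeping the label of the root of the hierarchy, gives a cograph that is fully cospectral with $G$.
\end{lemma}

\begin{proof}
First suppose that the top node of the limb is a union node, so that its leaves induce $M'$. Let $U_1$ and $U_2$ be the vertex sets of the copies of $Y$ and $X$. Both sets are the leaves of a limb, since $X$ and $Y$ are disconnected. The replacement exchanges the graphs induced on $U_1$ and $U_2$.

Regard each $U_i$ as a single cell, and let $F$ be $G$ with the edges inside $U_1$ and inside $U_2$ deleted. Properties (1) and (2) of Definition~\ref{def:frame} hold. In $F$, every vertex of $U_1\cup U_2$ has exactly two neighbors among the $28$ leaves of the limb. All of these vertices also have the same neighbors outside the limb, so property (3) holds. Since $X$ and $Y$ are both $2$-regular, Lemma~\ref{lem:exchange} applies.

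If the top node is a join node, then the leaves induce the complement of $M'$. The argument is unchanged, except that the pieces are $9$-regular and the two neighbors become fourteen.
\end{proof}

\subsection{Few hierarchies avoid a given limb}

Let $b_n$ be the number of hierarchies of size $n$ with no limb isomorphic to $S'$.

\begin{lemma}\label{lem:avoid}
There exists $x>\rho$ such that $b_n=O(x^{-n})$.
\end{lemma}

\begin{proof}
Put $f(z)=\sum_na_nz^n$ and $\eta(z)=\sum_{j\geq2}f(z^j)/j$. The function $\eta$ is finite and continuous on $[0,\sqrt\rho)$, and $y=f(\rho)$ is finite by \eqref{eq:asymptotic}. A hierarchy is either a leaf or a multiset of at least two hierarchies. The generating function for multisets therefore gives
\[
y=\rho+e^{y+\eta(\rho)}-1-y.
\]
By continuity, we can choose $x\in(\rho,\sqrt\rho)$ such that
\begin{equation}\label{eq:slack}
x+e^{y+\eta(x)}-1-y-x^{28}\leq y\qquad\text{and}\qquad\sum_{n\leq27}a_nx^n\leq y.
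\end{equation}

Let $f_m(z)=\sum_{n\leq m}b_nz^n$. We show by induction that $f_m(x)\leq y$ for all $m\geq27$. The case $m=27$ is the second inequality in \eqref{eq:slack}.

Every hierarchy counted by $f_{m+1}$ is either a leaf or a multiset of at least two hierarchies counted by $f_m$. The hierarchy $S'$ is also such a multiset, but it is not counted by $f_{m+1}$. Hence
\begin{align*}
f_{m+1}(x)+x^{28}&\leq x+\exp\Bigl(\sum_{j\geq1}\frac{f_m(x^j)}{j}\Bigr)-1-f_m(x)\\
&\leq x+e^{f_m(x)+\eta(x)}-1-f_m(x).
\end{align*}
The function $u\mapsto e^{u+\eta(x)}-u$ is increasing for $u\geq0$. The induction hypothesis and \eqref{eq:slack} therefore give $f_{m+1}(x)\leq y$. We conclude that $b_nx^n\leq y$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographs}]
Distinct limbs of size $28$ in a hierarchy are disjoint. Given a cograph $G$ on $n$ vertices, we can therefore replace all limbs isomorphic to $S'$ by $S$. Call the resulting cograph $G^*$. The replacement preserves the size of every other limb outside the replaced ones, so $G^*$ has no limb isomorphic to $S'$. By Lemma~\ref{lem:limb}, it is fully cospectral with $G$.

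The fibers of the map $G\mapsto G^*$ thus partition the $2a_n$ unlabelled cographs into at most $2b_n$ fully cospectral families. Take $x$ from Lemma~\ref{lem:avoid}, and choose $c>0$ with $e^{2c}<x/\rho$. By \eqref{eq:asymptotic}, the fraction of cographs in families with fewer than $e^{cn}$ members is at most
\[
\frac{2b_ne^{cn}}{2a_n}=O\Bigl(n^{3/2}\bigl(e^c\rho/x\bigr)^n\Bigr).
\]
This is at most $e^{-cn}$ for all sufficiently large $n$.
\end{proof}

\end{document}
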